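\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}

\title{A Short Proof that Low-Dimensional Clustering Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, de Mesmay, Rotenberg, and Roytman proved that, under the Exponential Time Hypothesis, $k$-median and $k$-means with prescribed candidate centers cannot be solved in time $f(k)N^{o(k)}$ on inputs of size $N$, even in $\R^4$. We give a short proof of this theorem that treats every fixed positive rational power of the distance at once. Its geometric content is one Taylor expansion and one polynomial identity. Every point is given by a formula, and no point is perturbed or repeated.

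The same expansion, with a second explicit construction, proves the lower bound in $\R^3$, where the earlier argument required penalties. Since the planar problems can be solved in time $N^{O(\sqrt k)}$, the dimension cannot be lowered further.
\end{abstract}

\section{Introduction}

In the Euclidean $k$-median problem we are given clients and candidate centers in $\R^d$, and we must open $k$ of the candidates. Each client pays its distance to the nearest open center, and the total payment is to be minimized. If clients pay squared distances, the problem is called $k$-means.

\paragraph{The Parameter $k$:}
Exhaustive search solves an instance of size $N$ in time $N^{O(k)}$. Cohen-Addad, de Mesmay, Rotenberg, and Roytman~\cite{CMRR} improved this to $N^{O(\sqrt k)}$ in the plane.\footnote{For $k$-median, both upper bounds assume that sums of square roots can be compared efficiently. The lower bounds need no such assumption.} Their main theorem says that in dimension four the exponent must be linear in $k$, unless the Exponential Time Hypothesis (ETH) fails. In dimension three they proved the same bound for a more general problem, in which a client may pay a prescribed penalty instead of being served.

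\paragraph{Our Results:}
We give a simpler proof of the four-dimensional theorem (Theorem~\ref{thm:4d}). The only outside result it uses is the ETH lower bound for Independent Set.

As a further application of the method, we prove the lower bound in dimension three without penalties (Theorem~\ref{thm:3d}). This strengthens both of the lower bounds just mentioned, and to our knowledge it is new. As in~\cite{CMRR}, the candidate centers are always part of the input.

\subsection*{Related Work}

\paragraph{Lower Bounds in Fixed Dimension.}
The closest work is~\cite{CMRR}, and our four-dimensional reduction keeps its combinatorial plan: vertices become candidates along a moment curve, edges become clients, and one extra center serves the uncovered edges. Khodamoradi, Mansouri, and Zilles~\cite{KMZ} adapted the reductions of~\cite{CMRR} to almost stable instances. Earlier, Badanidiyuru, Kleinberg, and Lee~\cite{BKL} had encoded vertex coverage by halfspaces in $\R^4$. For lower bounds on approximation schemes in fixed dimension, see Cohen-Addad, Karthik, Saulpic, and Schwiegelshohn~\cite{CKSS}.

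\paragraph{Sources of the Techniques.}
Moving points far away along an extra coordinate makes distances nearly affine in squared distances. This linearization is a known device; Karthik and Minzer~\cite{KM} use it for high-dimensional $k$-median and list earlier uses. That an extra coordinate can also encode additive weights is familiar from power diagrams~\cite{AB,Aur}. The polynomial $(t-i)^2(t-j)^2$ is the classical certificate that cyclic polytopes are neighborly~\cite{Gale}. Padding degrees to pass from independent sets to partial vertex covers goes back to Guo, Niedermeier, and Wernicke~\cite{GNW}. In dimension three we use the standard bipartite encoding of Clique, laid out along two skew lines as in the well-known example of a quadratic-size Delaunay complex (see~\cite{Eri}).

\subsection{Roadmap}
Section~\ref{sec:prelim} contains the definitions and the Taylor expansion. Section~\ref{sec:4d} completes the proof of the four-dimensional theorem. Section~\ref{sec:3d}, on which nothing else depends, treats dimension three.

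\subsection{Overview of Ideas and Techniques}

\paragraph{Lower bound in four dimensions:}
The client of an edge should save a fixed amount when one of its endpoints is opened, and nothing otherwise. In~\cite{CMRR} this client starts at the center of a sphere through five points of the moment curve, and Descartes' rule of signs shows that no candidate lies inside the sphere. The client is then perturbed away from the extra center. Since the spheres have different radii, clients are replicated until the savings nearly agree. Finally, the perturbations and multiplicities must be shown to have polynomial size.

We avoid these steps by placing all points near a few parallel hyperplanes a large distance $H$ apart. Every client then travels almost exactly $H$, so there are no radii to equalize. Up to a common affine change and a negligible error, a client pays a squared distance in $\R^{d-1}$ plus two offsets that we are free to choose, one for the client and one for the center. On the curve $(t,t^2,t^3)$, suitable offsets make the payment of the edge $\{i,j\}$ to the vertex $t$ exceed its payment to the extra center by exactly $2\bigl((t-i)^2(t-j)^2-1\bigr)$. This is $-2$ at the two endpoints and nonnegative at all other integers, which is all that the reduction needs.

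\paragraph{Lower bound in three dimensions:}
Here there is no extra center. A solution picks a value $s$ from one group of candidates and a value $t$ from another. With offsets, a client can be offered the concave price $-2(s-u)^2$ by the first group and the convex price $2(t-v)^2-2$ by the second. The second is cheaper only when $(s,t)=(u,v)$. Two more clients cancel the concave term, leaving a reward for one prescribed pair of choices. Such rewards are enough to express Clique.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $\dist$ for Euclidean distance. Graphs are simple. ETH~\cite{IPZ} asserts that, for some $\delta>0$, satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $O(2^{\delta n})$.

\begin{theorem}[{Chen et al.~\cite{CHKX}; see \cite[Theorem~14.21]{book}}]\label{thm:clique}
Assume ETH, and let $f$ be computable. No algorithm decides in time $f(k)n^{o(k)}$ whether an $n$-vertex graph has an independent set of size $k$. The same holds for cliques.
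\end{theorem}

Fix a rational number $p>0$ for the rest of the paper. In the following problem, $p=1$ gives $k$-median and $p=2$ gives $k$-means.

\begin{definition}[$(k,p)$-Clustering in $\R^d$]~\\
\textbf{Input:} Finite sets $A,C\subset\Q^d$ of clients and candidates, and a bound $\nu\in\Q$.\\
\textbf{Parameter:} A positive integer $k$.\\
\textbf{Output:} Whether some $S\subseteq C$ with $|S|=k$ satisfies
\[ \cost(S):=\sum_{q\in A}\min_{c\in S}\dist(q,c)^p\le\nu. \]
\end{definition}

\subsection{Properties of Layered Instances}

\begin{definition}[Layered Instance]
A layered point $[x;w]_\ell$ has a position $x\in\Z^{d-1}$, an offset $w\in\Z$, and a layer $\ell\in\{0,\dots,4\}$. The score $\sigma$ of an unordered pair of points $[x;w]_\ell$ and $[x';w']_{\ell+1}$ in consecutive layers is
\[ \|x-x'\|^2+w'-w. \]
All other pairs have score $+\infty$. A layered instance consists of a finite set $A$ of clients in even layers, a finite set $C$ of candidates in odd layers, and an integer threshold $T$. The score of a nonempty set $S\subseteq C$ is $\sigma(S)=\sum_{q\in A}\min_{c\in S}\sigma(q,c)$.
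\end{definition}

Given a layered instance, let $B\ge1$ be an integer upper bound on $|A|$, on $|T|$, and on $\|x-x'\|^2+|w-w'|$ over all pairs of its points.

\begin{lemma}\label{lem:layers}
There is an integer $K\ge2$, depending only on $p$, such that the following holds for all $H\ge KB^2$. Place each point $[x;w]_\ell$ at
\[ \Bigl(x,\ \ell H+\frac{w}{2H}\Bigr)\in\R^d, \qquad\text{and let}\qquad \nu=|A|H^p+\frac p2H^{p-2}\Bigl(T+\frac12\Bigr). \]
Then a nonempty set $S\subseteq C$ has $\cost(S)\le\nu$ if and only if $\sigma(S)\le T$.
\end{lemma}

\begin{proof}
Put $\phi(q,c)=(\dist(q,c)^p-H^p)/(\frac p2H^{p-2})$ and $\phi(S)=\sum_{q\in A}\min_{c\in S}\phi(q,c)$. The condition $\cost(S)\le\nu$ then reads $\phi(S)\le T+\frac12$.

For a pair in consecutive layers with score $\sigma$, the squared distance is
\[ \|x-x'\|^2+\Bigl(H+\frac{w'-w}{2H}\Bigr)^2=H^2(1+\xi),\qquad\text{where}\quad \xi=\frac{\sigma}{H^2}+\frac{(w'-w)^2}{4H^4}. \]
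As $|\xi|\le 2B/H^2\le\frac12$, the expansion $(1+\xi)^{p/2}=1+\frac p2\xi+O(\xi^2)$ gives $\phi=\sigma+O(B^2/H^2)$, with constants depending only on $p$. For $K$ large enough we thus have $|\phi-\sigma|\le1/(4B)$, and in particular $|\phi|\le2B$. Any other client and candidate are three layers apart, hence at distance at least $2H$, and so they have $\phi\ge\frac2p(2^p-1)H^2\ge H^2\ge4B^2$.

If $\sigma(S)$ is finite, it follows that $|\phi(S)-\sigma(S)|\le\frac14$, which suffices because $\sigma(S)$ and $T$ are integers. If $\sigma(S)$ is infinite, then $\phi(S)\ge4B^2-2B|A|\ge2B^2>T+\frac12$.
\end{proof}

We take $H=(KB^2)^r$, where $r$ is the denominator of $p$, so that $\nu$ is rational. If a layered instance has $n^{O(1)}$ points and all its integers have absolute value $n^{O(1)}$, then $\nu$ and the coordinates are fractions of $O(\log n)$ bits, and the clustering instance can be written down in time $n^{O(1)}$. Distinct layered points are placed at distinct points of $\R^d$.

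\section{Hardness of $k$-Median in Four Dimensions}\label{sec:4d}

\begin{theorem}[{\cite[Theorem~5.1]{CMRR}}]\label{thm:4d}
Assume ETH. For every $d\ge4$ and every computable $f$, no algorithm solves $(k,p)$-Clustering in $\R^d$ in time $f(k)N^{o(k)}$, where $N$ is the bit length of the input. In particular, this holds for $k$-median and $k$-means.
\end{theorem}

It is enough to treat $d=4$, since we can append zero coordinates. Let $G$ be a graph on $[n]$ in which we seek an independent set of size $k\le n$. Add dummy vertices $n+1,\dots,2n$, join each $v\in[n]$ to $n-\deg_G(v)$ of them, and call the resulting edge set $E$. Every vertex of $[n]$ now has degree $n$. Hence a set $U\subseteq[n]$ of size $k$ meets at most $kn$ edges of $E$, with equality exactly when $U$ is independent in $G$.

For each edge $e=\{i,j\}\in E$, define integers $x_0,\dots,x_3$, depending on $e$, by
\[ P_e(t):=(t-i)^2(t-j)^2-1=t^4-x_3t^3-x_2t^2-x_1t-x_0, \]
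and write $x=(x_1,x_2,x_3)$. The layered instance has the following points:
\[
\begin{array}{lll}
\text{candidates} & c_t=[(t,t^2,t^3);\ t^4-t^2-t^6]_3 & \text{for } t\in[n],\\[3pt]
\text{clients} & q_e=[x;\ x_0]_2 & \text{for } e\in E,\\[3pt]
\text{one candidate} & z=[(0,0,0);\ 0]_1, & \\[3pt]
\text{one client} & o=[(0,0,0);\ 0]_0. &
\end{array}
\]
Its threshold is $T=\sum_{e\in E}\sigma(q_e,z)-2kn$.

\begin{proof}[Proof of Theorem~\ref{thm:4d}]
We have $\sigma(o,z)=0$ and $\sigma(q_e,z)=\|x\|^2+x_0$, while
\begin{align*}
\sigma(q_e,c_t)&=\|x\|^2-2(x_1t+x_2t^2+x_3t^3)+(t^2+t^4+t^6)+(t^4-t^2-t^6)-x_0\\
&=\sigma(q_e,z)+2P_e(t).
\end{align*}
Note that $P_e(t)=-1$ for $t\in e$, and $P_e(t)\ge0$ for every other integer $t$.

Consider a set $S$ of $k+1$ candidates. If $z\notin S$, the client $o$ makes $\sigma(S)$ infinite. Otherwise $S=\{z\}\cup\{c_t:t\in U\}$ for a set $U\subseteq[n]$ of size $k$, and
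\[ \sigma(S)=\sum_{e\in E}\sigma(q_e,z)-2\,\bigl|\{e\in E: e\cap U\ne\emptyset\}\bigr|. \]
This is at most $T$ exactly when $U$ is independent in $G$. By Lemma~\ref{lem:layers}, we have reduced Independent Set in polynomial time to clustering in $\R^4$ with $k+1$ centers and input size $n^{O(1)}$. A clustering algorithm with running time $f(k)N^{o(k)}$ would therefore contradict Theorem~\ref{thm:clique}.
\end{proof}

\section{Hardness of $k$-Median in Three Dimensions}\label{sec:3d}

\begin{theorem}\label{thm:3d}
Assume ETH. For every computable $f$, no algorithm solves $(k,p)$-Clustering in $\R^3$ in time $f(k)N^{o(k)}$, where $N$ is the bit length of the input.
\end{theorem}

Giving every client a prohibitive penalty recovers the three-dimensional bound of~\cite[Theorem~4.1]{CMRR}.

Let $G$ be a graph on $[n]$ in which we seek a clique of size $k\le n$. Call a tuple $(i,j,u,v)\in[k]^2\times[n]^2$ \emph{compatible} if either $i=j$ and $u=v$, or $i\ne j$ and $\{u,v\}$ is an edge of $G$. Then $G$ has a clique of size $k$ if and only if there are $s_1,\dots,s_k,t_1,\dots,t_k\in[n]$ such that all $k^2$ tuples $(i,j,s_i,t_j)$ are compatible. Indeed, the tuples with $i=j$ say that $s_i=t_i$, and the others then say that $s_1,\dots,s_k$ are pairwise adjacent.

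Let $M=10n^6$. For $i,j\in[k]$ we create groups of candidates $X_i=\{a_{i,s}:s\in[n]\}$ and $Y_j=\{b_{j,t}:t\in[n]\}$, together with a client $o_j$, where
\[ a_{i,s}=[(iM+s,0);\,-3s^2]_3,\qquad b_{j,t}=[(0,jM+t);\,-t^2]_1,\qquad o_j=[(0,jM);\,0]_0. \]
For each compatible tuple $\tau=(i,j,u,v)$, put $x=iM-2u$ and $y=jM+2v$, and create three more clients:
\[ r_\tau=[(iM+4u,y);\,0]_4 \qquad\text{and}\qquad q_{\tau,\theta}=[(x,y);\,w_\theta]_2\quad\text{for }\theta\in\{0,1\}. \]
Here $w_\theta$ is the solution of
\begin{equation}\label{eq:w}
y^2+6u^2-w_\theta=x^2+2v^2+w_\theta+2\theta,
\end{equation}
which is an integer because $x$ and $y$ are even. In total there are $|A|\le k+3k^2n^2\le4n^4$ clients.

We measure the scores of each client from a baseline $\beta$. Let $\beta(o_j)=0$, let $\beta(r_\tau)=y^2+12u^2$, and let $\beta(q_{\tau,\theta})$ be the common value of the two sides of~\eqref{eq:w}. The \emph{excess} of a client $q$ and a candidate $c$ is $\ex(q,c)=\sigma(q,c)-\beta(q)$. The threshold is $T=\sum_{q\in A}\beta(q)-2k^2$.

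\begin{lemma}\label{lem:excess}
For all compatible $\tau=(i,j,u,v)$, all $s,t\in[n]$, and $\theta\in\{0,1\}$,
\begin{align*}
\ex(r_\tau,a_{i,s})&=4(s-u)^2, & \ex(q_{\tau,\theta},b_{j,t})&=2(t-v)^2-2\theta,\\
\ex(q_{\tau,\theta},a_{i,s})&=-2(s-u)^2, & \ex(o_j,b_{j,t})&=0.
\end{align*}
These values lie in $[-2n^2,4n^2]$. Every client--candidate pair not listed here has excess at least $M-2n^2>4n^2$.
\end{lemma}

\begin{proof}
The four formulas follow from
\begin{align*}
\sigma(r_\tau,a_{i,s})&=(4u-s)^2+y^2+3s^2=y^2+12u^2+4(s-u)^2,\\
\sigma(q_{\tau,\theta},a_{i,s})&=(s+2u)^2+y^2-3s^2-w_\theta=y^2+6u^2-w_\theta-2(s-u)^2,\\
\sigma(q_{\tau,\theta},b_{j,t})&=x^2+(2v-t)^2+w_\theta+t^2=x^2+2v^2+w_\theta+2(t-v)^2,\\
\sigma(o_j,b_{j,t})&=t^2-t^2=0.
\end{align*}
Any other pair of finite score arises from a listed pair by changing the group index of the candidate. This keeps its offset and shifts one coordinate of its position by a nonzero multiple of $M$. The two points of the listed pair differ by at most $4n$ in that coordinate, so the score grows by at least $(M-4n)^2-(4n)^2=M(M-8n)\ge M$.
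\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3d}]
Let $S$ be a set of $2k$ candidates. Then $\sigma(S)\le T$ if and only if the total excess $\sum_{q\in A}\min_{c\in S}\ex(q,c)$ is at most $-2k^2$.

Suppose that $S$ misses a group $X_i$ or $Y_j$. Then the client $r_{(i,i,1,1)}$ or $o_j$, respectively, forms no listed pair with a member of $S$. By Lemma~\ref{lem:excess}, the total excess is at least $M-2n^2|A|\ge10n^6-8n^6>0$.

Otherwise $S$ consists of one candidate $a_{i,s_i}$ from each $X_i$ and one candidate $b_{j,t_j}$ from each $Y_j$, and every client attains its minimum at a listed pair. The clients $o_j$ contribute $0$. For a compatible tuple $\tau=(i,j,u,v)$, write $D=(s_i-u)^2$ and $D'=(t_j-v)^2$. The three clients of $\tau$ contribute
\[ 4D+\min\{-2D,\,2D'\}+\min\{-2D,\,2D'-2\}=2\min\{0,\,D+D'-1\}, \]
which is $-2$ if $(s_i,t_j)=(u,v)$ and $0$ otherwise. The total excess is therefore $-2$ times the number of pairs $(i,j)$ for which $(i,j,s_i,t_j)$ is compatible. It is at most $-2k^2$ exactly when all $k^2$ of these tuples are compatible.

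Thus some set of $2k$ candidates has score at most $T$ if and only if $G$ has a clique of size $k$. Lemma~\ref{lem:layers} turns this, in polynomial time, into a clustering instance in $\R^3$ with $2k$ centers and input size $n^{O(1)}$. Theorem~\ref{thm:clique} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
P.~F. Ash and E.~D. Bolker, \emph{Generalized Dirichlet tessellations}, Geom. Dedicata, 20 (1986), pp.~209--243.

\bibitem{Aur}
F.~Aurenhammer, \emph{Power diagrams: properties, algorithms and applications}, SIAM J. Comput., 16 (1987), pp.~78--96.

\bibitem{BKL}
A.~Badanidiyuru, R.~Kleinberg, and H.~Lee, \emph{Approximating low-dimensional coverage problems}, in Proc. SoCG, 2012. arXiv:1112.0689.

\bibitem{CHKX}
J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia, \emph{Strong computational lower bounds via parameterized complexity}, J. Comput. System Sci., 72 (2006), pp.~1346--1367.

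\bibitem{CMRR}
V.~Cohen-Addad, A.~de~Mesmay, E.~Rotenberg, and A.~Roytman, \emph{The bane of low-dimensionality clustering}, in Proc. SODA, 2018. Theorem numbers refer to arXiv:1711.01171.

\bibitem{CKSS}
V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, and C.~Schwiegelshohn, \emph{Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces}, arXiv:2603.09846, 2026.

\bibitem{book}
M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{Eri}
J.~Erickson, \emph{Nice point sets can have nasty Delaunay triangulations}, Discrete Comput. Geom., 30 (2003), pp.~109--132.

\bibitem{Gale}
D.~Gale, \emph{Neighborly and cyclic polytopes}, in Convexity, Proc. Sympos. Pure Math.~7, AMS, 1963, pp.~225--232.

\bibitem{GNW}
J.~Guo, R.~Niedermeier, and S.~Wernicke, \emph{Parameterized complexity of Vertex Cover variants}, Theory Comput. Syst., 41 (2007), pp.~501--520.

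\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane, \emph{Which problems have strongly exponential complexity?}, J. Comput. System Sci., 63 (2001), pp.~512--530.

\bibitem{KM}
Karthik C.~S. and D.~Minzer, \emph{Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means}, arXiv:2611.14892, 2026.

\bibitem{KMZ}
K.~Khodamoradi, F.~Mansouri, and S.~Zilles, \emph{The computational complexity of almost stable clustering with penalties}, arXiv:2510.03143, 2025.

\end{thebibliography}

\end{document}
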